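\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\inn}{\op{inn}}
\newcommand{\supp}{\op{supp}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\gb}[1]{{\mathbb{#1}}}
\newcommand{\qu}[1]{{\widetilde{#1}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\punkt}{\par\medskip\refstepcounter{subsubsection}\noindent{\bf\thesubsubsection.\ }}
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.\ }}
\newcommand{\epf}{\hfill$\Box$\par}
\numberwithin{equation}{section}

\begin{document}
\title{Quantizing Fourier-Mukai kernels by free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

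\section{Introduction}

A Fourier-Mukai equivalence between two complex manifolds need not match their ordinary deformations. A deformation of one side may correspond to a non-commutative or gerby deformation of the other. Arinkin, Block and Pantev \cite{ABP} proved that $\star$-quantizations do correspond to each other, to all orders and without any compactness or algebraicity assumption. They replace the kernel by an induced $\mathcal D$-module and deform it as a comodule over a coalgebra of differential operators.

We give a shorter and more elementary proof. We resolve the kernel by a complex whose differential $d$ is a matrix of holomorphic functions. Locally on the manifold to be quantized, the unknowns are then a bidifferential operator $m$ and a matrix $\qu d$ lifting $d$, and the equations are
\[
m(m(f,g),h)=m(f,m(g,h)),\qquad m(\qu d,\qu d)=0 .
\]
We solve the two equations together, one power of $\hbar$ at a time.

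\subsection{Results}

Let $X$ and $Y$ be complex manifolds, let $P$ be a coherent sheaf on $X\times Y$, and let $\Phi$ be the integral transform from $Y$ to $X$ with kernel $P$. Quantizations are stacks of algebroids over $R=\C[\hbar]/\hbar^{n+1}$. The following two theorems are due to Arinkin, Block and Pantev. We prove them in the stronger form that is also given in \cite{ABP} (Theorems~\ref{thm:main} and~\ref{thm:FM} below).

\medskip\noindent
{\bf Theorem A.} {\it Let $\supp P$ be proper over $X$ and over $Y$, and let $\Phi:D^b_{coh}(Y)\to D^b_{coh}(X)$ be fully faithful. Fix a $\star$-quantization $\gb X$ of $X$.
\begin{itemize}
\item For some $\star$-quantization $\gb Y$ of $Y$, the sheaf $P$ has an $R$-flat deformation $\qu P$ on $\gb X\times\gb Y^{op}$.
\item Any two such pairs $(\gb Y,\qu P)$ are $1$-isomorphic, and any two $1$-isomorphisms between them are related by exactly one $2$-isomorphism.
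\end{itemize}}

\noindent
{\bf Theorem B.} {\it In this situation the transform $\qu\Phi:D^b_{coh}(\gb Y)\to D^b_{coh}(\gb X)$ with kernel $\qu P$ is fully faithful. It is an equivalence whenever $\Phi$ is.}

\medskip
The contribution of this paper is the proof of Theorem~A. Theorem~B is included for completeness, and its proof stays close to that of \cite{ABP}.

\subsection{Organization of the paper}

Section~\ref{sec:results} recalls the definitions and splits Theorem~A into two statements about a map $\chi$ from Hochschild cochains to matrices. Section~\ref{sec:gen} constructs the resolution and the map $\chi$. Section~\ref{sec:defo} proves Theorem~A assuming that $\chi$ is a quasi-isomorphism. Section~\ref{sec:coho} deduces this assumption from full faithfulness and ends with the proof of Theorem~B.

\subsection{Relation to other works}

The proof in \cite[\S\S3--5]{ABP} develops differential operators between modules on different quantizations. It then uses Kashiwara's lemma to identify categories of comodules, the obstruction theory of objects in abelian categories, and analytic duality to compute a kernel on $Y\times Y$. Gerby $\gb X$ requires a further argument. The variant in \cite[\S4.4]{ABP} uses relative $\mathcal D$-modules in place of comodules and is carried out for neutralized $\gb X$. Our proof of Theorem~A needs none of these tools and treats all $\gb X$ at once. Its analytic inputs are Cartan's vanishing theorem and Grauert's coherence theorem.

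Our strategy is closest to that of Toda \cite{Toda}, who treated first-order deformations of smooth projective varieties by comparing Hochschild cohomology with $\Ext^\bullet(P,P)$ through Atiyah classes. Complex tori were treated to all orders in \cite{BBP}; for schemes, see the discussion in \cite[\S1.3]{ABP}. That discussion also records, without carrying it out, a referee's proposal to construct $\gb Y$ order by order from Keller's $L_\infty$-morphism of Hochschild complexes \cite{Keller}. Our construction is order by order too. Since the kernel remains one of the unknowns, it needs only a morphism of complexes.

The individual devices are known. Lowen \cite{Lchar} describes the characteristic morphism by inserting the differential of a complex into a Hochschild cochain, and identifies the result with the first-order obstruction; our $\chi$ is a polydifferential version. Working over a basis of acyclic open sets comes from \cite{GS,LV,Lalg}. Differentiating $d$ to obtain Atiyah classes is the method of \cite{ALJ}, and the induction follows the pattern of Gerstenhaber \cite{G}. We combine these devices through one identity, the associator of $m$ evaluated on $(\qu d,\qu d,\qu d)$, which lets us remove the obstruction to associativity together with the obstruction to deforming $P$.

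\subsection{Extensions and generalizations}

The proofs apply to any Artinian local $\C$-algebra $R$ with residue field $\C$. Choose ideals $I_1\supset\dots\supset I_{n+1}=0$ with $I_1$ maximal and $I_k=\C t_k\oplus I_{k+1}$. Then read $t_k$ for the element $\hbar^k$ and $I_k$ for the ideal $(\hbar^k)$ throughout. As in \cite{ABP}, the kernel is a sheaf, not assumed flat over either factor. We do not treat kernels that are complexes.

\subsection{Notation}

\punkt Manifolds are Hausdorff, paracompact and of pure dimension. We put $Z=X\times Y$, with projections $p_X$ and $p_Y$, and $r=\dim Y$. The skyscraper sheaf at $y\in Y$ is $\C_y$. The notation $-\otimes R$ means $-\otimes_\C R$.

\punkt In the derived category of $\cO$-modules, $D^b_{coh}$ is the full subcategory of bounded complexes with coherent cohomology, and $D^b_{comp}$ consists of those with compact support. The transform is $\Phi(G)=\RR p_{X*}(P\otimes^\LL p_Y^*G)$.

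\punkt By {\it Cartan's theorem} we mean that a coherent sheaf on a Stein manifold has no higher cohomology. By {\it Grauert's theorem} we mean that derived direct image takes objects of $D^b_{coh}$ whose support is proper over the target to $D^b_{coh}$.

\section{Formulation of main results}\label{sec:results}

\subsection{$\star$-quantizations}

We use the definitions of \cite[\S2.1]{ABP} and \cite[\S\S2.1--2.3]{KS}.

\punkt A {\bf $\star$-product} on a manifold $M$ is an associative $R$-bilinear bidifferential operator $m$ on $\cO_M\otimes R$ that reduces to the usual product modulo $\hbar$. We call $(\cO_M\otimes R,m)$ a {\bf $\star$-algebra}. After rescaling by a function, its unit is $1$, and we always assume this.

An isomorphism $T=1+\hbar T_1+\dots+\hbar^nT_n$ of $\star$-algebras is a differential operator \cite[Proposition~2.2.3]{KS}. Indeed, $T_k(fg)-fT_k(g)-T_k(f)g$ is bidifferential by induction on $k$, so locally the commutators $[T_k,f]$ have order bounded independently of $f$.

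A {\bf $\star$-quantization} $\gb M$ is an $R$-linear stack of algebroids on $M$ whose endomorphism sheaves are locally $\star$-algebras, together with a neutralization (a global object) of its reduction modulo $\hbar$. A {\bf module} on $\gb M$ is an $R$-linear functor of stacks from $\gb M$ to sheaves of $R$-modules. The neutralization identifies modules killed by $\hbar$ with $\cO_M$-modules. A {\bf deformation} of an $\cO_M$-module $G$ is an $R$-flat module $\qu G$ with an isomorphism $\qu G/\hbar\qu G\simeq G$.

\punkt\label{presentation} We fix a presentation of $\gb X$. Cover $X$ by Stein open sets $V_\lambda$ carrying objects $\xi_\lambda$ that lift the neutralization, with each $\sEnd(\xi_\lambda)$ identified with a $\star$-algebra. The sheaf $\sHom(\xi_\kappa,\xi_\lambda)$ is a flat deformation of $\cO$ on the Stein set $V_\lambda\cap V_\kappa$. By Cartan's theorem, $1$ lifts to an isomorphism $\theta_{\lambda\kappa}:\xi_\kappa\to\xi_\lambda$; we take $\theta_{\lambda\lambda}=1$. Identify $\cO\otimes R$ with $\sHom(\xi_\kappa,\xi_\lambda)$ by $f\mapsto f\theta_{\lambda\kappa}$. Conjugation by $\theta_{\lambda\kappa}$ is a differential operator, so composition
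\[
\mu_{\lambda\kappa\nu}:\sHom(\xi_\kappa,\xi_\lambda)\times\sHom(\xi_\nu,\xi_\kappa)\to\sHom(\xi_\nu,\xi_\lambda)
\]
is a bidifferential operator on $\cO\otimes R$. It is the usual product modulo $\hbar$.

Let $B=(\cO_U\otimes R,m)$ be a $\star$-algebra on an open set $U\subset Y$. The product $\gb X\times B^{op}$ has objects $\xi_\lambda$ over $V_\lambda\times U$ and sheaves of morphisms $\cO_Z\otimes R$. Its composition $\mu_{\lambda\kappa\nu}\boxtimes m^{op}$ acts by $\mu_{\lambda\kappa\nu}$ along $X$ and by the opposite of $m$ along $U$. A module $\qu G$ on this product is a family of sheaves of $R$-modules $\qu G_\lambda$ on $V_\lambda\times U$, with associative unital actions $\sHom(\xi_\kappa,\xi_\lambda)\otimes_R\qu G_\kappa\to\qu G_\lambda$ on the overlaps. In particular, $B$ acts on $\qu G$ on the right.

\subsection{Theorems A and B}

A {\bf solution} is a $\star$-quantization $\gb Y$ of $Y$ together with a deformation $\qu P$ of $P$ on $\gb X\times\gb Y^{op}$. A {\bf $1$-isomorphism} of solutions consists of an $R$-linear equivalence of the stacks, an identification of the neutralizations of their reductions, and an isomorphism of the modules that reduces to the identity of $P$. A {\bf $2$-isomorphism} is an isomorphism of equivalences that respects the remaining data.

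\punkt\label{thm:main}{\bf Theorem.} {\it Let $\supp P$ be proper over $Y$, and let $\Phi:D^b_{comp}(Y)\to D^b_{comp}(X)$ be fully faithful. Then a solution exists for every $\star$-quantization $\gb X$. Any two solutions are $1$-isomorphic, and any two $1$-isomorphisms between them are related by exactly one $2$-isomorphism.}

\punkt\label{thm:FM}{\bf Theorem.} {\it Keep these hypotheses, and let $\qu\Phi$ be the transform whose kernel is the module $\qu P$ of a solution.
\begin{itemize}
\item[\bf(a)] $\qu\Phi:D^b_{comp}(\gb Y)\to D^b_{comp}(\gb X)$ is fully faithful.
\item[\bf(b)] If $\supp P$ is also proper over $X$, then $\qu\Phi:D^b_{coh}(\gb Y)\to D^b_{coh}(\gb X)$ is fully faithful. It is an equivalence if $\Phi:D^b_{coh}(Y)\to D^b_{coh}(X)$ is.
\end{itemize}}

\subsection{Plan of proof of Theorem A}

By a {\bf chart} we mean a connected Stein open set $U\subset Y$ with coordinates $y_1,\dots,y_r$. For each chart, Section~\ref{sec:gen} provides a resolution $(F,d)$ of $P|_{X\times U}$ and a morphism of complexes
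\[
\chi:C\to E,\qquad \chi(c)=c(d,\dots,d).
\]
Here $C$ is the normalized polydifferential Hochschild complex of $U$, and $E$ is the complex of endomorphisms of $F$. Theorem~\ref{thm:main} follows from the next two statements.

\punkt\label{thm:defo}{\bf Theorem.} {\it If $\chi$ is a quasi-isomorphism for every chart, then the conclusions of Theorem~\ref{thm:main} hold.}

\punkt\label{thm:coho}{\bf Theorem.} {\it Under the hypotheses of Theorem~\ref{thm:main}, $\chi$ is a quasi-isomorphism for every chart.}

\section{Generalities}\label{sec:gen}

In this section we fix a chart $U$ and work on $X\times U$. We write $\partial_i=\partial/\partial y_i$, and $\partial^\alpha$ for the monomials in these derivations.

\subsection{Free modules on complex manifolds}

\punkt A {\bf patch} is a pair $(W,\lambda)$, where $W\subset V_\lambda\times U$ is a non-empty connected Stein open set. Let $\cO_W$ denote the structure sheaf of $W$ extended by zero. A {\bf free module} is a direct sum $\bigoplus_i\cO_{W_i}$ indexed by a family of patches $(W_i,\lambda_i)$. For every patch $(W,\lambda)$,
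\begin{equation}\label{eq:sections}
\Gamma\Bigl(W,\bigoplus_i\cO_{W_i}\Bigr)=\bigoplus_{i\,:\,W\subset W_i}\cO(W).
\end{equation}
Indeed, a section is a locally finite family of holomorphic functions on $W$, the $i$-th of which has zero germ at every point outside $W_i$. Since $W$ is connected, a function with one zero germ vanishes.

Hence a morphism of free modules is the same as a {\bf matrix} $(s_{ij})$ with $s_{ij}\in\cO(W_j)$, such that $s_{ij}=0$ unless $W_j\subset W_i$ and each column has finitely many non-zero entries.

\punkt\label{resolution} Put $K^0=P$. Given $K^q$, let $F^q$ be the free module with one summand $\cO_W$ for each patch $(W,\lambda)$ and each section of $K^q$ over $W$. Let $K^{q-1}$ be the kernel of the tautological map $F^q\to K^q$. We obtain a complex
\[
\cdots\xrightarrow{\ d\ }F^{-1}\xrightarrow{\ d\ }F^0\xrightarrow{\ \pi\ }P\to0
\]
whose sections over every patch are exact. Patches form a basis of the topology, so $F$ is a flat resolution of $P$.

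Let $E=\Hom^\bullet(F,F)$. This is a graded algebra of matrices, with differential $\delta s=ds-(-1)^{\deg s}sd$.

\punkt\label{lem:ext}{\bf Lemma.} {\it The natural maps
\[
H^q(E)\to H^q(\Hom^\bullet(F,P))\to\Ext^q_{X\times U}(P,P)
\]
are bijective.}

\pf For a free module $L=\bigoplus\cO_{W_i}$ we have $\Hom(L,-)=\prod\Gamma(W_i,-)$. Thus $\Hom(L,-)$ takes the cone of $\pi:F\to P$ to an exact complex. Since $F$ is bounded above, any chain map from $F$ to a shift of this cone has a null-homotopy, constructed by descending induction on the degree. This gives the first bijection. The second holds because $\Ext^q(L,P)=\prod H^q(W_i,P)=0$ for $q>0$, by Cartan's theorem.\epf

\subsection{Free modules on $\star$-quantizations}

\punkt\label{action} Let $B=(\cO_U\otimes R,m)$ be a $\star$-algebra. Replace each summand $\cO_{W_i}$ of $F$ by the module $\sHom(\xi_{\lambda_i},-)|_{W_i}$ on $\gb X\times B^{op}$, extended by zero. Morphisms from this summand to a module $\qu G$ are the elements of $\Gamma(W_i,\qu G_{\lambda_i})$. The resulting graded module $\qu F$ is a deformation of the graded module $F$. By \eqref{eq:sections}, its endomorphisms are the matrices in $E\otimes R$.

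Only the composition of these matrices depends on $m$. If $m$ is the usual product, the composition is
\[
(s\circ t)_{il}=\sum_j\mu_{\lambda_l\lambda_j\lambda_i}(t_{jl},s_{ij}).
\]
Thus $\circ$ is associative and reduces to the product of $E$ modulo $\hbar$. The operators $\mu$ act only along $X$. Therefore $\circ$ is $\cO(U)$-bilinear, and the $\partial_i$, applied entry by entry, are derivations of $\circ$.

Let $c=\sum c_{\alpha_1\dots\alpha_q}\partial^{\alpha_1}\otimes\dots\otimes\partial^{\alpha_q}$ be a polydifferential operator on $U$, with coefficients in $\cO(U)\otimes R$. The sum is finite because $U$ is connected. We evaluate $c$ on matrices by the formula
\begin{equation}\label{eq:eval}
c(s_1,\dots,s_q)=\sum c_{\alpha_1\dots\alpha_q}\,(\partial^{\alpha_1}s_1)\circ\dots\circ(\partial^{\alpha_q}s_q),
\end{equation}
with no signs. This evaluation has two properties.
\begin{itemize}
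\item It respects the substitution of one operator into another, because a substitution is expanded by the Leibniz rule alone, without reordering the arguments.
\item For any $\star$-product $m$, the composition of endomorphisms $s,t$ of $\qu F$ is $m(s,t)$. This is the formula for $\circ$ with $\mu\boxtimes m^{op}$ in place of $\mu$.
\end{itemize}

\punkt\label{lem:matrix}{\bf Lemma.} {\it Let $m$ be a $\star$-product. If $\qu d\in E^1\otimes R$ lifts $d$ and $m(\qu d,\qu d)=0$, then $H^0(\qu F,\qu d)$ is a deformation of $P$. Every deformation of $P$ on $\gb X\times B^{op}$ is isomorphic to one of these.}

\pf The $\hbar$-adic filtration of $(\qu F,\qu d)$ has quotients $(F,d)$, so $(\qu F,\qu d)$ is exact in negative degrees. It is thus an $R$-flat resolution of $\qu P=H^0(\qu F,\qu d)$. Reducing modulo $\hbar$ gives $\qu P/\hbar\qu P=P$ and $\op{Tor}^R_1(\qu P,\C)=0$, so $\qu P$ is flat.

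For the converse, call a map $\qu K\to K$ from a module to an $\cO$-module {\it good} if, for every patch $(W,\lambda)$, it makes $\Gamma(W,\qu K_\lambda)$ a flat $R$-module with reduction $\Gamma(W,K)$. The maps $\qu F^q\to F^q$ are good by \eqref{eq:sections}. So is $\qu P\to P$ for any deformation $\qu P$. Indeed, the functor $N\mapsto\Gamma(W,\qu P_\lambda\otimes_RN)$ on finite $R$-modules is exact by Cartan's theorem, and therefore equals $\Gamma(W,\qu P_\lambda)\otimes_R-$.

Put $\qu K^0=\qu P$. Given a good map $\qu K^q\to K^q$, lift $F^q\to K^q$ to a morphism $\qu F^q\to\qu K^q$ by lifting the image of each generator. By Nakayama's lemma this morphism is surjective on sections over every patch. Let $\qu K^{q-1}$ be its kernel. The kernel of a surjection of flat $R$-modules is flat and commutes with reduction, so $\qu K^{q-1}\to K^{q-1}$ is good. Continuing in this way, we obtain a resolution $(\qu F,\qu d)$ of $\qu P$ that lifts $(F,d)$.\epf

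\subsection{The characteristic morphism}

\punkt Let $C^q$ be the space of polydifferential operators on $\cO_U$ in $q$ arguments that vanish whenever an argument is $1$. In particular $C^0=\cO(U)$. The Hochschild differential is
\begin{multline*}
\delta c(f_0,\dots,f_q)=f_0\,c(f_1,\dots,f_q)+\sum_{i=1}^q(-1)^ic(f_0,\dots,f_{i-1}f_i,\dots,f_q)\\
+(-1)^{q+1}c(f_0,\dots,f_{q-1})\,f_q.
\end{multline*}
Using \eqref{eq:eval} modulo $\hbar$, put $\chi(c)=c(d,\dots,d)\in E^q$. When we substitute $d$ for every $f_i$ above, the middle terms vanish because $d^2=0$. Hence $\chi(\delta c)=\delta\chi(c)$, and $\chi:C\to E$ is an $\cO(U)$-linear morphism of complexes.

For $I=\{i_1<\dots<i_q\}\subset\{1,\dots,r\}$, write $\partial_I=\partial_{i_1}\otimes\dots\otimes\partial_{i_q}$. We recall the polydifferential form of the Hochschild-Kostant-Rosenberg theorem \cite{HKR}.

\punkt\label{lem:HKR}{\bf Lemma.} {\it The classes of the $\partial_I$ form a basis of $H^\bullet(C)$ over $\cO(U)$.}

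\pf The complex $C$ is the tensor product of $\cO(U)$ with its subcomplex of operators with constant coefficients. Apply such operators to polynomials and evaluate at the origin. This identifies the subcomplex with the graded dual of the normalized bar complex of $\C[y_1,\dots,y_r]$. Its cohomology, with the product given by $\otimes$, is therefore $\Ext^\bullet_{\C[y_1,\dots,y_r]}(\C,\C)$. By the Koszul resolution this is the exterior algebra on the $\partial_i$.\epf

\section{Deformation theory}\label{sec:defo}

We now prove Theorem~\ref{thm:defo}, first over a chart and then over $Y$.

\subsection{Proof of Theorem~\ref{thm:defo}: local case}

\punkt A {\bf local solution} on an open set $U\subset Y$ is a $\star$-algebra $B$ on $U$ together with a deformation $\qu P$ of $P$ on $\gb X\times B^{op}$. An isomorphism of local solutions is a pair $(T,S)$, where $T$ is an isomorphism of the algebras and $S$ is a $T$-semilinear isomorphism of the modules, both equal to the identity modulo $\hbar$. A section $b\in\Gamma(U,1+\hbar B)$ defines the automorphism
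\[
\inn(b)=(f\mapsto bfb^{-1},\ p\mapsto pb^{-1}),
\]
and $\inn$ is a group homomorphism.

\punkt\label{prop:local}{\bf Proposition.} {\it Let $U$ be a chart for which $\chi$ is a quasi-isomorphism.
\begin{itemize}
\item[\bf(a)] There is a local solution on $U$.
\item[\bf(b)] Any two local solutions on $U$ are isomorphic.
\item[\bf(c)] Every automorphism of a local solution $(B,\qu P)$ on $U$ equals $\inn(b)$ for a unique $b\in\Gamma(U,1+\hbar B)$.
\end{itemize}}

The hypothesis says that the cone of $\chi$ is exact. This cone has terms $C^{q+1}\oplus E^q$ and differential
\[
\Delta(c,u)=(-\delta c,\ \chi(c)+\delta u).
\]
Each part is proved by induction on $k=1,\dots,n$, and $\equiv$ denotes congruence modulo $\hbar^{k+1}$.

\punkt{\bf Proof of (a).} Consider pairs $(m,\qu d)$ in which $m$ differs from the usual product by an element of $C^2\otimes\hbar R$, and $\qu d\in E^1\otimes R$ lifts $d$. Put
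\[
A(f,g,h)=m(m(f,g),h)-m(f,m(g,h)).
\]
By Lemma~\ref{lem:matrix}, we need a pair with $A=0$ and $m(\qu d,\qu d)=0$. Note that \eqref{eq:eval} defines $m(\qu d,\qu d)$ whether or not $m$ is associative.

Both equations hold modulo $\hbar$ for any pair. Suppose that they hold modulo $\hbar^k$, and write
\[
A\equiv\hbar^ka,\qquad m(\qu d,\qu d)\equiv\hbar^ke\qquad(a\in C^3,\ e\in E^2).
\]
Every bilinear operation $m$ satisfies
\begin{multline*}
m(f,A(g,h,l))-A(m(f,g),h,l)+A(f,m(g,h),l)\\
-A(f,g,m(h,l))+m(A(f,g,h),l)=0,
\end{multline*}
and the coefficient of $\hbar^k$ in this identity is $\delta a=0$. Next, evaluate $A$ on the matrix $\qu d$:
\[
A(\qu d,\qu d,\qu d)=m(m(\qu d,\qu d),\qu d)-m(\qu d,m(\qu d,\qu d)).
\]
The coefficient of $\hbar^k$ here is $\chi(a)=ed-de=-\delta e$. Together these say that $\Delta(a,e)=0$.

By exactness, $(a,e)=-\Delta(c,u)$ for some $c\in C^2$ and $u\in E^1$. Replace $(m,\qu d)$ by $(m+\hbar^kc,\ \qu d+\hbar^ku)$. This changes $a$ by $-\delta c$ and $e$ by $c(d,d)+du+ud$. So it changes $(a,e)$ by $\Delta(c,u)$, and both equations now hold modulo $\hbar^{k+1}$.\epf

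\punkt{\bf Proof of (b).} By Lemma~\ref{lem:matrix}, the two local solutions come from pairs $(m,\qu d)$ and $(m',\qu d')$ satisfying both equations. Suppose that the pairs agree modulo $\hbar^k$, so that
\[
m'\equiv m+\hbar^kc,\qquad\qu d'\equiv\qu d+\hbar^ku.
\]
The last computation in (a) gives $\Delta(c,u)=0$. Hence $(c,u)=\Delta(v,w)$ for some $v\in C^1$ and $w\in E^0$.

We modify the first pair by two isomorphisms. First transport it along $T=1+\hbar^kv$. This replaces $m$ and $\qu d$ by
\[
T\,m(T^{-1}-,T^{-1}-)\equiv m-\hbar^k\delta v,\qquad T(\qu d)=\qu d+\hbar^kv(\qu d)\equiv\qu d+\hbar^k\chi(v).
\]
Then conjugate the differential by the automorphism $1-\hbar^kw$ of $\qu F$, which adds $\hbar^k(dw-wd)=\hbar^k\delta w$ to it modulo $\hbar^{k+1}$. The total change is $\hbar^k\Delta(v,w)$, so the pairs now agree modulo $\hbar^{k+1}$.\epf

\punkt{\bf Proof of (c).} The differential $C^0\to C^1$ is zero. So the hypothesis and Lemma~\ref{lem:ext} give two facts: $\cO(U)\to\End(P)$ is bijective, and a vector field $v$ on $U$ vanishes if $\pi\chi(v)$ is a coboundary in $\Hom^\bullet(F,P)$.

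Let $(T,S)$ be an automorphism that is the identity modulo $\hbar^k$. Write $T\equiv1+\hbar^kv$ and $S_\lambda\equiv1+\hbar^k\nabla_\lambda$. Here $v$ is a vector field, and, by flatness, $\nabla_\lambda$ is a $\C$-linear endomorphism of $P$ over $V_\lambda\times U$. Semilinearity of $S$ with respect to a morphism $f:\xi_\kappa\to\xi_\lambda$ gives
\[
\nabla_\lambda(fp)=f\,\nabla_\kappa(p)+v(f)\,p\qquad(f\in\cO_Z,\ p\in P).
\]
Taking $f=1$, we see that the $\nabla_\lambda$ glue to an operator $\nabla$ on $P$.

Let $v_F$ be the operator on $F$ that acts as $v$ on each summand $\cO_W$. Then $\nabla\pi-\pi v_F:F^0\to P$ is $\cO$-linear. Since $v_Fd-dv_F=\chi(v)$ and $\pi d=0$, we have
\[
(\nabla\pi-\pi v_F)\,d=-\pi\chi(v).
\]
Hence $v=0$. Then $\nabla$ is $\cO$-linear, so it is multiplication by some $h\in\cO(U)$. The composite of $(T,S)$ with $\inn(1+\hbar^kh)$ is the identity modulo $\hbar^{k+1}$. By induction, $\inn$ is surjective.

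Finally, if $\inn(b)$ is the identity and $b\equiv1+\hbar^kh$, then $h$ annihilates $P$, so $h=0$. By induction, $b=1$.\epf

\subsection{Proof of Theorem~\ref{thm:defo}: general case}

\punkt{\bf Existence.} Cover $Y$ by charts $U_i$. The connected components of their finite intersections are again charts, so Proposition~\ref{prop:local} applies on each of them. By (a) and (b), choose local solutions $(B_i,\qu P_i)$ on $U_i$, and isomorphisms $\phi_{ij}=(T_{ij},S_{ij})$ from the $j$-th to the $i$-th on $U_i\cap U_j$. By (c), there are unique sections $b_{ijk}$ of $1+\hbar B_i$ on the triple intersections with
\[
\phi_{ij}\phi_{jk}=\inn(b_{ijk})\,\phi_{ik}.
\]
Expanding $\phi_{ij}\phi_{jk}\phi_{kl}$ in two ways and using the injectivity of $\inn$, we get
\[
b_{ijk}\,b_{ikl}=T_{ij}(b_{jkl})\,b_{ijl}.
\]
These are the gluing conditions for an algebroid and for a module over it \cite[\S2.1]{KS}. Thus $(B_i,T_{ij},b_{ijk})$ defines a stack of algebroids $\gb Y$, and $(\qu P_i,S_{ij})$ defines a module $\qu P$ on $\gb X\times\gb Y^{op}$. All the gluing data are trivial modulo $\hbar$. So $\gb Y$ is a $\star$-quantization and $\qu P$ is a deformation of $P$.

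\punkt{\bf Uniqueness.} Let $(\gb Y,\qu P)$ and $(\gb Y',\qu P')$ be solutions. Near a point of $Y$, choose objects $\eta$ and $\eta'$ lifting the neutralizations, and identify their endomorphism sheaves with $\star$-algebras $B$ and $B'$. This turns both solutions into local solutions.

An isomorphism $\phi$ of these local solutions is a $1$-isomorphism that takes $\eta$ to $\eta'$. Every $1$-isomorphism is locally $2$-isomorphic to one of this form, because the given identification of the image of $\eta$ with $\eta'$ modulo $\hbar$ lifts locally. A $2$-isomorphism from $\phi$ to $\phi'$ is given by its value on $\eta$, which is a section $b$ of $1+\hbar B'$ with $\phi'=\inn(b)\phi$.

By (c), any two $1$-isomorphisms over an open subset of $Y$ are therefore related by exactly one $2$-isomorphism locally, and hence globally. By (b), $1$-isomorphisms exist locally. The $2$-isomorphisms between them on overlaps satisfy the cocycle condition because they are unique. So the local $1$-isomorphisms glue to one over $Y$. This proves Theorem~\ref{thm:defo}.\epf

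\section{Computation of cohomology}\label{sec:coho}

\subsection{Proof of Theorem~\ref{thm:coho}}

\punkt Let $a_i\in\Ext^1_{X\times U}(P,P)$ be the class of $\chi(\partial_i)=\partial_id$. The class of $\chi(\partial_I)$ is the product $a_I=a_{i_1}\cdots a_{i_q}$. By Lemmas~\ref{lem:ext} and~\ref{lem:HKR}, we have to show that the $a_I$ form a basis of $\Ext^\bullet_{X\times U}(P,P)$ over $\cO(U)$.

\punkt\label{fibre} Fix $y\in U$, and let $P_y=\Phi(\C_y)$. This is the derived restriction of $P$ to $X\times\{y\}$, and it is represented by the restriction $(F_y,d_y)$ of $(F,d)$.

Let a function $f$ act on $\C[\epsilon]/\epsilon^2$ as $f(y)+\epsilon\,\partial_if(y)$. The resulting $\cO_Y$-module is an extension of $\C_y$ by itself; call its class $\tau_i$. By the Koszul resolution, $\Ext^\bullet_Y(\C_y,\C_y)$ is the exterior algebra on $\tau_1,\dots,\tau_r$. The functor $\Phi$ takes this module to the complex
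\[
\bigl(F_y\oplus\epsilon F_y,\ d_y+\epsilon\,(\partial_id)_y\bigr).
\]
Hence $\Phi(\tau_i)$ is, up to sign, the restriction of $a_i$. Since $\Phi$ is fully faithful, the restrictions of the $a_I$ form a basis of $\Ext^\bullet_X(P_y,P_y)$ over $\C$.

\punkt Now put $Q=\RR p_{Y*}\RR\sHom(P,P)|_U$. Since $\supp P$ is proper over $Y$, Grauert's theorem gives $Q\in D^b_{coh}(U)$. The classes $a_I\in H^{|I|}(U,Q)$ define a morphism
\begin{equation}\label{eq:free}
\bigoplus_I\cO_U[-|I|]\longrightarrow Q.
\end{equation}
Both $\C_y$ and $P$ locally have finite resolutions by vector bundles. So the projection formula gives
\[
Q\otimes^\LL\C_y\simeq\RR\Hom_X(P_y,P_y),
\]
and under this isomorphism a class in $H^\bullet(U,Q)$ goes to its restriction to $X\times\{y\}$. By \ref{fibre}, the cone of \eqref{eq:free} has zero derived fibre at every $y$. If the cone were non-zero, its top cohomology sheaf would contradict Nakayama's lemma. Thus \eqref{eq:free} is an isomorphism. Since $U$ is Stein, taking cohomology gives
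\[
\Ext^q_{X\times U}(P,P)=\bigoplus_{|I|=q}\cO(U)\,a_I.
\]
This proves Theorem~\ref{thm:coho}, and with it Theorem~\ref{thm:main} and Theorem~A.\epf

\subsection{Fourier-Mukai transforms on $\star$-quantizations}

It remains to prove Theorem~\ref{thm:FM}. The following lemma is an instance of Bridgeland's spanning class argument \cite{Br}. It is needed only because Theorem~\ref{thm:FM}(b) assumes full faithfulness on $D^b_{comp}$ rather than on $D^b_{coh}$.

\punkt\label{lem:span}{\bf Lemma.} {\it If $\supp P$ is proper over both factors and $\Phi$ is fully faithful on $D^b_{comp}(Y)$, then it is fully faithful on $D^b_{coh}(Y)$.}

\pf We use relative duality \cite{RRV,SS}. For a holomorphic map $f:M\to N$ of manifolds, $G\in D^b_{coh}(M)$ with support proper over $N$, and $H\in D^b_{coh}(N)$, it gives a natural isomorphism
\[
\Hom(\RR f_*G,H)\simeq\Hom(G,\LL f^*H\otimes\omega_{M/N}[\dim M-\dim N]).
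\]
Applied to $p_Y$ and $p_X$, it shows that $\Phi$ has a left adjoint $\Lambda$ and a right adjoint $\Psi$ on $D^b_{coh}$. Their kernels are the derived dual of $P$ twisted by $\omega_X[\dim X]$ and by $\omega_Y[\dim Y]$, respectively.

By Nakayama's lemma and the Koszul resolution, an object $G\in D^b_{coh}(Y)$ vanishes if $\RR\Hom(G,\C_y)=0$ for all $y$, and also if $\RR\Hom(\C_y,G)=0$ for all $y$. The first test and full faithfulness on skyscrapers show that $\Lambda\Phi\C_y\to\C_y$ is an isomorphism. Hence $\RR\Hom(\C_y,G)\simeq\RR\Hom(\Phi\C_y,\Phi G)$ for every $G\in D^b_{coh}(Y)$. The second test now shows that $G\to\Psi\Phi G$ is an isomorphism.\epf

\punkt{\bf Proof of Theorem~\ref{thm:FM}.} We follow the reduction in \cite[\S5.4]{ABP}; see also \cite{Toda,Petit}. By definition,
\[
\qu\Phi(G)=\RR p_{X*}\bigl(\qu P\otimes^\LL_{p_Y^{-1}\cO_{\gb Y}}p_Y^{-1}G\bigr).
\]
Write $\mathsf D$ for $D^b_{comp}$ in case (a) and for $D^b_{coh}$ in case (b). In both cases $\Phi:\mathsf D(Y)\to\mathsf D(X)$ is fully faithful. On either manifold, let $i_*$ be the inclusion of modules killed by $\hbar$, and let $\LL i^*=\C\otimes_R^\LL-$ be its derived left adjoint. The $\hbar$-adic filtration shows that $i_*\mathsf D(Y)$ generates $\mathsf D(\gb Y)$ as a triangulated category, and likewise for $X$.

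Since $\qu P$ is $R$-flat with reduction $P$, we have $\qu\Phi i_*\simeq i_*\Phi$. It follows that $\qu\Phi$ has bounded cohomological amplitude, as $\Phi$ does, and that it maps $\mathsf D(\gb Y)$ to $\mathsf D(\gb X)$. By adjunction we also get a morphism $\LL i^*\qu\Phi\to\Phi\LL i^*$, and it is an isomorphism. Indeed, $\C\otimes^\LL_R-$ commutes with the tensor product. It commutes with $\RR p_{X*}$ because $p_{X*}$ has finite cohomological dimension and $\C$ has a resolution by free $R$-modules of finite rank.

Let $G\in\mathsf D(\gb Y)$ and $H\in\mathsf D(Y)$. The same resolution of $\C$ shows that the truncations $\tau^{\ge-N}\LL i^*G$ lie in $\mathsf D(Y)$. Under the adjunctions, the map $\Hom(G,i_*H)\to\Hom(\qu\Phi G,\qu\Phi i_*H)$ becomes the map
\[
\Hom(\LL i^*G,H)\to\Hom(\Phi\LL i^*G,\Phi H)
\]
induced by $\Phi$. As $\Phi$ has bounded amplitude, neither side changes if we replace $\LL i^*G$ by $\tau^{\ge-N}\LL i^*G$ for large $N$. So the map is bijective. The objects $i_*H$ generate, and therefore $\qu\Phi$ is fully faithful.

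If $\Phi$ is an equivalence, the essential image of $\qu\Phi$ is a triangulated subcategory containing $i_*\mathsf D(X)$. It is then all of $\mathsf D(\gb X)$.\epf

\end{document}
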